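\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Main Theorem}
\newtheorem{que}[equation]{Question}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{rems}[equation]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hh}{\mathbb{H}^2}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Rigidity of the angle set]{Rigidity of the angle set for hyperbolic surfaces of finite area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The set of angles at which the closed geodesics of a finite area hyperbolic surface cross depends only on the commensurability class of the surface. We show that it determines this class whenever the surface has a transcendental trace, and hence for all but countably many surfaces. No lengths, multiplicities or markings are needed, and the self-intersection angles in an arbitrarily small interval suffice. We also treat surfaces with algebraic traces that have five Fuchsian Galois conjugates, and pairs of arithmetic surfaces.
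\end{abstract}

\maketitle

\section*{Introduction}
In this paper a \emph{lattice} is a torsion free lattice in $G=\PSL_2(\R)$, and a \emph{surface} is the quotient $X=\Hh/\Gamma$ by a lattice. So $X$ has finite area and may have cusps. Two surfaces are \emph{commensurable} if they have isometric finite covers. We ask how much of $X$ survives in the numbers attached to its closed geodesics, once we forget which geodesics they came from.

\subsection*{Lengths of closed geodesics}
For lengths this is an old subject. Wolpert \cite{W1} showed that a generic closed surface is determined by the list of the lengths of its closed geodesics, while Vign\'eras \cite{V} and Sunada \cite{Su} constructed non-isometric surfaces with the same list. Their examples are commensurable, and Reid \cite{R1} proved that for arithmetic surfaces this is always so.

\subsection*{Axes}
A second invariant of $\Gamma$ is the set of axes of its hyperbolic elements. It does not change when we pass to a subgroup of finite index, and it is a long-standing question whether two Fuchsian groups with the same axes are commensurable (see \cite{A-R}, \cite{R2}). This is known for groups of the second kind by work of Mess, described in \cite{Mc}, and for pairs of arithmetic groups by Long and Reid \cite{L-R}. McShane \cite{Mc} proved it for almost every point of Teichm\"uller space. Here the data are very rich: one is given the axes themselves, as lines in $\Hh$.

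\subsection*{Angles between closed geodesics}
Keeping only one number for each pair of crossing axes, we obtain the \emph{angle set}
\begin{equation*}
A(X)=\{\theta\in(0,\pi): \text{two closed geodesics of $X$ cross at the angle } \theta\}.
\end{equation*}
The two geodesics may coincide, in which case we speak of a \emph{self-intersection angle}. Each crossing contributes both $\theta$ and $\pi-\theta$.

Pollicott and Sharp \cite{P-S} found the distribution of the self-intersection angles. Mondal \cite{Mo2} studied the set $A(X)$ and showed that it contains only finitely many rational multiples of $\pi$. The closest rigidity theorem that we know is also due to Mondal \cite{Mo1}: a closed surface is determined by the triples formed by the lengths of two simple closed geodesics and the ordered list of the angles between them. That theorem uses the lengths, and it uses the knowledge of which angles belong to the same pair of geodesics.

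\subsection*{Rigidity of the angle set}
Groups with the same axes have the same angle set \cite{Mc}. In particular $A(X)$ depends only on the commensurability class of $X$, and the question on axes has the following unmarked form.
\begin{que}\label{question}
Does $A(X)=A(Y)$ imply that $X$ and $Y$ are commensurable?
\end{que}
The Euclidean analogue has a positive answer \cite{CL}. In the hyperbolic case we know of no earlier result, even for generic $X$. We say that $X$ has a \emph{transcendental trace} if $\tr\gamma$ is transcendental for some $\gamma\in\Gamma$.
\begin{thm*}
Let $X$ and $Y$ be hyperbolic surfaces of finite area, and assume that $X$ has a transcendental trace. Then the following are equivalent:
\begin{enumerate}
\item $X$ and $Y$ are commensurable;
\item $A(X)=A(Y)$;
\item there is a non-empty open interval $I\subset(0,\pi)$ such that every self-intersection angle of $X$ lying in $I$ belongs to $A(Y)$.
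\end{enumerate}
\end{thm*}
\begin{rems}
$(i)$ A surface is determined by its topological type and finitely many traces. So the hypothesis excludes only countably many $X$. Nothing is assumed about $Y$, not even its topological type.

$(ii)$ The proof gives more. If $X$ and $Y$ are not commensurable, then the pairs of axes of $\Gamma$ whose angle lies in $A(Y)$ are nowhere dense among all pairs of crossing geodesics of $\Hh$.
\end{rems}
We can also handle some of the excluded surfaces. Let $K(X)=\Q(\tr^2\gamma:\gamma\in\Gamma)$ be the invariant trace field. An automorphism $\sigma$ of the field $\C$ acts on $\PSL_2(\C)$ entry by entry. We call $\sigma$ \emph{Fuchsian for $\Gamma$} if $\sigma(\Gamma)$ is conjugate in $\PSL_2(\C)$ to a lattice of $G$. The restrictions of such automorphisms to $K(X)$ are the \emph{Fuchsian conjugates} of $X$.
\begin{thm}\label{algebraic}
Let $A(X)=A(Y)$. Then $X$ and $Y$ are commensurable in each of the following cases: $(i)$ $X$ has at least five Fuchsian conjugates, the identity included; $(ii)$ $X$ and $Y$ are both arithmetic.
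\end{thm}
We do not settle Question \ref{question} for the remaining surfaces with algebraic traces.

Let us explain the proof. The set $A(X)$ is dense in $(0,\pi)$, so its closure tells us nothing. However, $\cos^2\theta$ is a rational function of traces, so a coincidence of two angles persists in all Fuchsian conjugates. Five conjugates turn each angle into a point of $\R^5$. The closure of the set of these points is only four dimensional, and we show that it remembers the surface.

To state this, call an increasing homeomorphism $h$ of $\R$ a \emph{deformation} of $\Gamma$ if $h\Gamma h^{-1}$ is again a lattice; here $h(\infty)=\infty$. Two deformations are \emph{equivalent} if they differ by post-composition with a M\"obius map. Let
\begin{equation*}
\cQ=\{x\in\R^4: x_1<x_2<x_3<x_4\},
\end{equation*}
and for $x\in\cQ$ let $F(x)$ be the cosine of the angle between the geodesics $x_1x_3$ and $x_2x_4$. Maps act on tuples coordinate by coordinate.
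\begin{thm}\label{five}
Let $h_1,\dots,h_5$ be pairwise inequivalent deformations of a lattice $\Gamma$, and let $h'_1,\dots,h'_5$ be deformations of a lattice $\Gamma'$. Say that $y\in\cQ$ is a match for $x\in\cQ$ if
\begin{equation*}
F(h_kx)^2=F(h'_ky)^2\quad\text{for } k=1,\dots,5.
\end{equation*}
If the points that have a match are dense in a non-empty open subset of $\cQ$, then for some $k$ the surfaces $\Hh/h_k\Gamma h_k^{-1}$ and $\Hh/h'_k\Gamma'(h'_k)^{-1}$ are commensurable.
\end{thm}
The difficulty is that a match comes with no marking. When $x_1$ moves, all four coordinates of $y$ may move, and their effects may cancel. We get around this by making the four endpoints distinguishable. The measures $dh_k$ are mutually singular, and we choose $x_k$ to be typical for $dh_k$, $k=1,\dots,4$. The area formula then forces $y$ to have one coordinate of each of the four kinds. As $y$ has only four coordinates, there is no room left for cancellation. The fifth equation now compares $h_5h_1^{-1}$ with $h'_5(h'_1)^{-1}$ near one point, and a blow-up at that point shows that these two maps agree up to M\"obius maps.

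\subsection*{Structure of the article}
In \S1 we collect the facts on angles and deformations that we need. In \S2 we prove two marked rigidity statements. In \S3 we produce Fuchsian conjugates and follow angles along twisted families of geodesics. The central argument is in \S4, where we prove Theorem \ref{five}. The Main Theorem and Theorem \ref{algebraic}$(i)$ are deduced in \S5. The appendix contains the proof of a scaling property of deformations, and the arithmetic case.

\section{Preliminaries}
We write $\partial\Hh=\R\cup\{\infty\}$. A \emph{M\"obius map} is an element of $\PGL_2(\R)$, that is, an element of $\PSL_2(\C)$ preserving $\partial\Hh$. Two surfaces are commensurable exactly when their lattices have finite index subgroups that are conjugate by a M\"obius map. Recall that the orbits of a lattice are dense in $\partial\Hh$, and that the pairs of fixed points of its hyperbolic elements are dense in $\partial\Hh\times\partial\Hh$.

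\subsection{Angles and cross ratios}
For four distinct points of $\partial\Hh$ put
\begin{equation}\label{F}
F(\xi)=2\,\frac{(\xi_4-\xi_1)(\xi_3-\xi_2)}{(\xi_3-\xi_1)(\xi_4-\xi_2)}-1 .
\end{equation}
This function is invariant under M\"obius maps, and for fixed $\xi_2,\xi_3,\xi_4$ it is a M\"obius map of $\xi_1$. Hence two homeomorphisms $f,f'$ of $\partial\Hh$ with $F(f\xi)=F(f'\xi)$ for all $\xi$ differ by post-composition with a M\"obius map.

A positively ordered $4$-tuple is $G$-equivalent to $(\xi_1,0,1,\infty)$ for a unique $\xi_1<0$. There $F=(1+\xi_1)/(1-\xi_1)$, which is the cosine of the angle between the geodesics $\xi_1\xi_3$ and $\xi_2\xi_4$. So \eqref{F} agrees with the notation of the introduction. Differentiating $\log(F+1)$, one sees that \emph{none of the four partial derivatives of $F$ vanishes anywhere on $\cQ$}. Any lattice can move any positively ordered $4$-tuple into $\cQ$, because the orbit of $\infty$ meets the arc from $\xi_4$ to $\xi_1$.

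For $\gamma,\delta\in\PSL_2(\C)$ with $\tr^2\gamma\neq4\neq\tr^2\delta$ let
\begin{equation}\label{C}
C(\gamma,\delta)=\frac{(2\tr\gamma\delta-\tr\gamma\tr\delta)^2}{(\tr^2\gamma-4)(\tr^2\delta-4)} .
\end{equation}
Suppose that $\gamma,\delta\in G$ are hyperbolic, and conjugate them so that
\begin{equation}\label{normal}
\gamma=\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix},\quad
\delta=\begin{pmatrix}a&b\\c&d\end{pmatrix},\quad \lambda>1.
\end{equation}
Then $C(\gamma,\delta)=(a-d)^2/((a-d)^2+4bc)$, and the fixed points of $\delta$ are the roots of $cz^2+(d-a)z-b$. So the axes cross if and only if $bc>0$, that is, if and only if $C(\gamma,\delta)<1$. In that case $C(\gamma,\delta)=\cos^2\theta$, where $\theta$ is the angle between them.

\subsection{Deformations}
We use two standard facts.
\begin{itemize}
\item[(D1)] An isomorphism between two lattices that preserves parabolic elements in both directions is induced by a homeomorphism of $\partial\Hh$. This homeomorphism extends to an equivariant bi-Lipschitz homeomorphism of $\Hh$. (The isomorphism comes from a diffeomorphism of the surfaces \cite[Chapter 8]{F-M}, which can be taken isometric far out in the cusps.)
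\item[(D2)] Let $\Gamma$ be a lattice. A homomorphism $\Gamma\to G$ that is close enough to the inclusion on a finite generating set, and that takes parabolic elements to parabolic elements, is an isomorphism onto a lattice \cite[\S9]{Ma}.
\end{itemize}
If $h$ and $\tilde h$ are deformations of $\Gamma$, then $\tilde hh^{-1}$ is a deformation of $h\Gamma h^{-1}$. A deformation is \emph{trivial} if it is a M\"obius map.

Let $\varphi$ be a deformation of a lattice $\Lambda$. For $g\in G$ let $\varphi_g$ be the unique map of the form $N\varphi g$, with $N\in G$, that fixes $0$, $1$ and $\infty$. It depends continuously on $g$, for uniform convergence on the circle $\partial\Hh$, and it depends only on the class of $g$ in $\Lambda\backslash G$.
\begin{lem}\label{interval}
A deformation that agrees with a M\"obius map on an open interval is trivial.
\end{lem}
\begin{proof}
Let $\varphi=M$ on $J$. Choose a hyperbolic $\gamma\in\Lambda$ with attracting fixed point in $J$, and shrink $J$ so that $\gamma J\subset J$. Then $\varphi=(\varphi\gamma^{-n}\varphi^{-1})\varphi\gamma^n$ is a M\"obius map on $\gamma^{-n}J\supset J$, and so it equals $M$ there. These intervals exhaust the complement of a point.
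\end{proof}
The next lemma says that, far out in a cusp, every deformation looks trivial.
\begin{lem}\label{limits}
Let $\Lambda$ be a lattice and let $(g_n)$ be a sequence in $G$. After passing to a subsequence, one of the following holds simultaneously for all deformations $\varphi$ of $\Lambda$ and all sequences $\xi^n$ converging to a $4$-tuple $\xi$ of distinct points:
\begin{itemize}
\item[(a)] $F(\varphi g_n\xi^n)\to F(\varphi g\xi)$, where $g\in G$ is independent of $\varphi$ and $\xi$;
\item[(b)] $F(\varphi g_n\xi^n)\to F(\xi)$.
\end{itemize}
\end{lem}
\begin{proof}
We may multiply each $g_n$ on the left by an element of $\Lambda$. So (a) holds if the classes of the $g_n$ accumulate in $\Lambda\backslash G$.

Otherwise we may assume that the points $g_n(i)$ go out one cusp. Composing $\varphi$ with M\"obius maps on both sides, we may assume that this cusp is at $\infty$, that $H_n=\operatorname{Im}g_n(i)\to\infty$, and that $\varphi(u+1)=\varphi(u)+1$. Then $|\varphi(u)-u|$ is bounded on $\R$. Write $g_n=a_nk_n$, where $a_n(u)=H_nu+s_n$ and $k_n$ fixes $i$, and pass to a subsequence with $k_n\to k$. The maps $a_n^{-1}\varphi a_n$ converge uniformly to the identity. Therefore $F(\varphi g_n\xi^n)=F(a_n^{-1}\varphi a_nk_n\xi^n)\to F(k\xi)=F(\xi)$.
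\end{proof}

\subsection{Typical points}
A non-trivial deformation is singular, with a definite scaling exponent.
\begin{prop}\label{exponent}
Let $\varphi$ be a non-trivial deformation of $\Lambda$. There is a number $\kappa(\varphi)>1$ such that Lebesgue almost every $p\in\R$ has the following properties:
\begin{enumerate}
\item $|\varphi(u)-\varphi(p)|=|u-p|^{\kappa(\varphi)+o(1)}$ as $u\to p$;
\item there is a sequence $r_n\to0$ such that the points $p+ir_n$ project into a compact subset of $\Hh/\Lambda$.
\end{enumerate}
\end{prop}
Such a point $p$ is called \emph{typical for $\varphi$}. The proposition is not new. It is a form of Thurston's inequality for the length of a random geodesic (see \cite{W2}, and \cite{Ka} for cusps) and of the theorem of Bishop and Steger \cite{B-S}. We prove this pointwise version in the appendix.

\section{Marked rigidity}
In this section $\varphi$ is a non-trivial deformation of a lattice $\Lambda$, and $\varphi'$ is a deformation of a lattice $\Lambda'$. We first observe that the map $\varphi$ alone determines the commensurability class of $\Lambda$.
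\begin{prop}\label{marked}
If $\varphi=N\varphi'M$ for M\"obius maps $N$ and $M$, then $\Hh/\Lambda$ and $\Hh/\Lambda'$ are commensurable.
\end{prop}
\begin{proof}
The group $H=\{g\in G:\varphi g\varphi^{-1}\in G\}$ is closed, and it contains $\Lambda$ and $M^{-1}\Lambda'M$. Its Lie algebra is invariant under the Zariski dense group $\Lambda$, so either $H$ is discrete or $H=G$. If $H=G$, then $\varphi$ conjugates each translation of $\R$ to a translation. Then $\varphi-\varphi(0)$ is additive and increasing, so $\varphi$ is affine, a contradiction. Hence $H$ is discrete, and it contains both lattices with finite index.
\end{proof}
Next we show that it is enough to compare $\varphi$ and $\varphi'$ to first order at a single point. Blow-up arguments of this kind go back to Mostow \cite{Mos} and Tukia \cite{T}.
\begin{prop}\label{blowup}
Let $p$ be typical for $\varphi$, and let $E\subset\R\setminus\{p\}$ be a set whose closure has Lebesgue density one at $p$. Suppose that there are $q\in\R$ and a map $\psi:E\to\R$ such that, as $u\to p$ in $E$,
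\begin{equation*}
\frac{\psi(u)-q}{u-p}\to\alpha\neq0\quad\text{and}\quad
\frac{\varphi'(\psi(u))-\varphi'(q)}{\varphi(u)-\varphi(p)}\to\beta\neq0,
\end{equation*}
with $\alpha,\beta\in\R$. Then $\Hh/\Lambda$ and $\Hh/\Lambda'$ are commensurable.
\end{prop}
\begin{proof}
Take $r_n$ as in Proposition \ref{exponent}(2), and put
\begin{equation*}
g_n(u)=p+r_nu,\qquad g'_n(u)=q+|\alpha|r_nu,\qquad \rho_n=\varphi(p+r_n)-\varphi(p).
\end{equation*}
Pass to a subsequence along which the classes of $g_n$ in $\Lambda\backslash G$ converge to the class of some $g$, and along which Lemma \ref{limits} holds for $\Lambda'$ and $(g'_n)$. Then $\varphi_{g_n}=(\varphi g_n-\varphi(p))/\rho_n$ converges to $\varphi_g$.

Let $\xi=(\xi_1,\dots,\xi_4)$ consist of distinct non-zero real numbers. By the density assumption there are $\xi^n_j\to\xi_j$ with $g_n(\xi^n_j)\in E$. Define $\zeta_j^n$ by $\psi(g_n\xi_j^n)=g'_n\zeta_j^n$. The first limit gives $\zeta^n\to s\xi$, where $s$ is the sign of $\alpha$. The second gives
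\begin{equation*}
\frac{\varphi'(g'_n\zeta^n_j)-\varphi'(q)}{\beta\rho_n}=(1+o(1))\,\varphi_{g_n}(\xi_j^n)\longrightarrow\varphi_g(\xi_j).
\end{equation*}
These four limits are finite and distinct. Hence $F(\varphi'g'_n\zeta^n)\to F(\varphi g\xi)$.

In case (b) of Lemma \ref{limits} we get $F(\varphi g\xi)=F(s\xi)=F(\xi)$ for all such $\xi$, which is impossible because $\varphi$ is non-trivial. So we are in case (a), and $F(\varphi g\xi)=F(\varphi'g'(s\xi))$ for a fixed $g'\in G$. By continuity this holds for every $4$-tuple of distinct points. Thus $\varphi=N\varphi'M$ for M\"obius maps $N,M$, and Proposition \ref{marked} applies.
\end{proof}

\section{Galois conjugates: angles and twists}
Let $X=\Hh/\Gamma$ and $Y=\Hh/\Gamma'$. Suppose that $\sigma$ is Fuchsian for $\Gamma$. Since $\sigma$ preserves the equation $\tr^2\gamma=4$ in both directions, (D1) gives a deformation $h_\sigma$ of $\Gamma$ and an element $N\in\PSL_2(\C)$ with
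\begin{equation*}
N\sigma(\gamma)N^{-1}=h_\sigma\gamma h_\sigma^{-1}\quad\text{for all }\gamma\in\Gamma .
\end{equation*}
In particular $\tr^2(h_\sigma\gamma h_\sigma^{-1})=\sigma(\tr^2\gamma)$, so distinct Fuchsian conjugates give inequivalent deformations.

Call $x\in\cQ$ a \emph{crossing of $\Gamma$} if $x_1x_3$ and $x_2x_4$ are axes of elements of $\Gamma$. Applying $\sigma$ to \eqref{C} we obtain
\begin{equation}\label{galois}
\sigma\bigl(F(x)^2\bigr)=F(h_\sigma x)^2\quad\text{for every crossing $x$ of }\Gamma .
\end{equation}

\subsection{Transcendental traces}
The following argument is familiar from the proof that locally rigid groups have algebraic traces.
\begin{lem}\label{many}
If $X$ has a transcendental trace, then there are infinitely many automorphisms of $\C$ that are Fuchsian for both $\Gamma$ and $\Gamma'$ and have distinct restrictions to $K(X)$.
\end{lem}
\begin{proof}
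The matrix entries of $\Gamma$ and $\Gamma'$ generate a finitely generated field $L\subset\R$. Choose a transcendence basis $t=(t_1,\dots,t_d)$ of $L$ with $t_1\in K(X)$, and write $L=\Q(t)(w)$. The number $w$ is a simple real root of its minimal polynomial $P(t,\cdot)$ over $\Q(t)$.

Algebraically independent tuples $t'$ are dense in $\R^d$. If such a $t'$ is close to $t$, then $P(t',\cdot)$ has a real root $w'$ close to $w$. The assignment $(t,w)\mapsto(t',w')$ defines an embedding $L\to\R$, which extends to an automorphism $\sigma$ of $\C$. As $t'\to t$, the image of any fixed element of $L$ tends to that element. Moreover $\sigma$ takes parabolic elements to parabolic elements. By (D2), $\sigma$ is Fuchsian for $\Gamma$ and $\Gamma'$ when $t'$ is close enough to $t$. Finally, $\sigma(t_1)=t'_1$ can be given infinitely many values.
\end{proof}

\subsection{Twisted families}
The rest of this section is needed only for Theorem \ref{algebraic}. We consider the elements $\gamma^m\delta$. When $\gamma$ and $\delta$ are simple and meet once, these are the Dehn twists of $\delta$ along $\gamma$. Angles along such families are also the main tool of \cite{Mo1}. In our situation they can be computed exactly.
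\begin{lem}\label{twist}
Let $\gamma,\delta\in G$ be hyperbolic with crossing axes, normalized as in \eqref{normal}. For every $m\in\Z$ the element $\gamma^m\delta$ is hyperbolic, and its axis crosses that of $\gamma$ at an angle $\theta_m$ with
\begin{equation}\label{zm}
z_m:=\cot^2\theta_m=\frac{a^2\lambda^{2m}-2ad+d^2\lambda^{-2m}}{4bc},\qquad ad>1 .
\end{equation}
In particular $z_m\to\infty$ as $m\to\infty$, and for large $m$
\begin{equation}\label{recover}
\tr^2\gamma-2=\frac{z_{m+2}-z_{m+1}+z_m-z_{m-1}}{z_{m+1}-z_m}.
\end{equation}
Consequently $K(X)=\Q(\cos^2\theta:\theta\in A(X))$ for every surface $X$.
\end{lem}
\begin{proof}
Passing from $\delta$ to $\gamma^m\delta$ replaces $a,d$ by $\lambda^ma,\lambda^{-m}d$, and it does not change $bc>0$ or $ad=1+bc$. So $\gamma^m\delta$ is hyperbolic, and \eqref{zm} follows from the formula after \eqref{normal}. The differences $z_{m+1}-z_m$ are linear combinations of $\lambda^{2m}$ and $\lambda^{-2m}$, which gives \eqref{recover}.

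Every axis of $\Gamma$ crosses another one, so \eqref{recover} gives $K(X)\subset\Q(\cos^2\theta:\theta\in A(X))$. The other inclusion follows from \eqref{C} and the identity $2\tr\gamma\tr\delta\tr\gamma\delta=\tr^2\gamma\tr^2\delta+\tr^2\gamma\delta-\tr^2\gamma\delta^{-1}$.
\end{proof}
\begin{lem}\label{transfer}
If $A(Y)\subset A(X)$ and $\sigma$ is Fuchsian for $\Gamma$, then $\sigma$ is Fuchsian for $\Gamma'$.
\end{lem}
\begin{proof}
By \eqref{galois}, $\sigma(\cos^2\theta)\in[0,1)$ for every $\theta\in A(X)$. We claim that $\sigma(\cos^2\theta)\to1$ when $\cos^2\theta\to1$ with $\theta\in A(X)$. If not, there are crossings $x^n$ such that $F(x^n)^2\to1$ while $F(h_\sigma x^n)$ converges in $(-1,1)$. Then $h_\sigma x^n=g_n\xi^n$, where $g_n\in G$ and $\xi^n$ converges to a positively ordered $4$-tuple of distinct points. By Lemma \ref{limits}, applied to $h_\sigma^{-1}$, a subsequence of $F(x^n)$ converges in $(-1,1)$. This contradiction proves the claim.

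Let $\gamma\in\Gamma'$ be hyperbolic, choose $\delta\in\Gamma'$ with a crossing axis, and let $z_m$ be as in Lemma \ref{twist}. By the first paragraph the numbers $\sigma(z_m)$ are real and tend to $+\infty$. By \eqref{zm} they have the form $C_+\mu^m+C_0+C_-\mu^{-m}$, with $\mu=\sigma(\lambda^2)$ and $C_\pm\neq0$. By \eqref{recover}, $\mu+\mu^{-1}$ is real, so $\mu$ is real or $|\mu|=1$. If $|\mu|=1$ the sequence is bounded. If $\mu<0$ and $\mu\ne-1$, the ratio of consecutive terms has a negative limit. Hence $\mu>0$, $\mu\neq1$, and $\sigma(\tr^2\gamma)=\mu+\mu^{-1}+2>4$.

So $\sigma(\Gamma')$ is a non-elementary group whose non-trivial elements are all hyperbolic or parabolic. Such a group is conjugate into $G$ and is discrete \cite[Theorems 5.2.1 and 8.4.1]{Be}. It is finitely generated. If it were not a lattice, its quotient would have a funnel, and the axis of some $\sigma(\gamma)$ would cross no other axis. But $\gamma$ is then hyperbolic, and for $\delta$ as above we have $C(\sigma(\gamma),\sigma(\delta))=\sigma(\cos^2\theta_0)<1$. So the axes of $\sigma(\gamma)$ and $\sigma(\delta)$ cross, a contradiction.
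\end{proof}

\section{Proof of Theorem \ref{five}}
Write $c_k(x)=F(h_kx)$ and $c'_k(y)=F(h'_ky)$. Let $U\subset\cQ$ be a non-empty open set in which the points with a match are dense.

\subsection{Every point has a match}
For $k\neq l$ the closed set $\{c_k^2=c_l^2\}$ has empty interior. Otherwise $c_k=c_l$ or $c_k=-c_l$ on some open set. Fixing $x_2,x_3,x_4$, we would find that $h_lh_k^{-1}$ is a M\"obius map on an interval, contrary to Lemma \ref{interval}. So we may shrink $U$ and assume that $c_1^2,\dots,c_5^2$ are pairwise distinct at every point of $U$. Since some point of $U$ has a match, the $h'_k$ are pairwise inequivalent as well.
\begin{lem}\label{allmatch}
Every $x\in U$ has a match.
\end{lem}
\begin{proof}
Let $x^n\to x$, and let $y^n$ be a match for $x^n$. Along a subsequence $c'_1(y^n)$ converges to $\pm c_1(x)\in(-1,1)$. So $h'_1y^n=g_n\xi^n$, where $g_n\in G$ and $\xi^n$ converges to a positively ordered $4$-tuple $\xi$ of distinct points. Apply Lemma \ref{limits} to the deformations $h'_k(h'_1)^{-1}$ of $h'_1\Gamma'(h'_1)^{-1}$. In case (b) all the $c_k(x)^2$ equal $F(\xi)^2$, which we have excluded. In case (a) the tuple $y=(h'_1)^{-1}g\xi$ satisfies $F(h'_ky)^2=c_k(x)^2$ for all $k$. Moving $y$ into $\cQ$ by an element of $\Gamma'$, we obtain a match.
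\end{proof}

\subsection{Four kinds of endpoints}
For $k\neq l$ let $\kappa_{kl}=\kappa(h_lh_k^{-1})$ and $\kappa'_{kl}=\kappa(h'_l(h'_k)^{-1})$. Let $\kappa>1$ be the smallest of all these numbers. We renumber the five pairs $(h_k,h'_k)$ so that
\begin{equation}\label{label}
\kappa=\min(\kappa_{15},\kappa'_{15}).
\end{equation}
Let $m_k$ be the measure on $\R$ with $m_k([u,v])=h_k(v)-h_k(u)$. By Proposition \ref{exponent} there is a Borel set $T_k$ of full $m_k$-measure such that, for $p\in T_k$ and $l\neq k$, the point $h_k(p)$ is typical for $h_lh_k^{-1}$. Thus
\begin{equation}\label{scaling}
|h_l(z)-h_l(p)|=|h_k(z)-h_k(p)|^{\kappa_{kl}+o(1)}\quad\text{as } z\to p\in T_k .
\end{equation}
In particular the sets $T_k$ are pairwise disjoint.
\begin{defn}
A point of $\cQ$ is \emph{regular} if it has one coordinate in each of $T_1,T_2,T_3,T_4$.
\end{defn}
Put $\Psi=(c_1,c_2,c_3,c_4):\cQ\to\R^4$, and let $m$ be the product of four copies of $m_1+m_2+m_3+m_4$.
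\begin{lem}\label{area}
$(1)$ The image under $\Psi$ of the set of non-regular points is Lebesgue null. $(2)$ If $Z\subset\R^4$ is a Lebesgue null Borel set, then the regular points of $\Psi^{-1}(Z)$ form an $m$-null set. $(3)$ Every regular point is isolated in its fiber under $\Psi$.
\end{lem}
\begin{proof}
Let $\tau=h_1+h_2+h_3+h_4$, and use $t_j=\tau(x_j)$ as coordinates on $\cQ$. In these coordinates $m$ is Lebesgue measure. For $l\le4$ the function $h_l\tau^{-1}$ is $1$-Lipschitz, so $\Psi$ is locally Lipschitz. By \eqref{scaling}, at a point of $\tau(T_k)$ with $k\le4$ this function is differentiable, with derivative $1$ if $l=k$ and $0$ if $l\neq k$.

For almost every $x$, and for every regular $x$, there are indices $k(j)\le4$ with $x_j\in T_{k(j)}$ for $j=1,\dots,4$. At such a point $\Psi$ is differentiable. The $j$-th column of its derivative is $\partial_jF(h_{k(j)}x)\neq0$ times the $k(j)$-th standard basis vector. So the derivative is invertible if $x$ is regular, and singular otherwise. This gives (3). Statements (1) and (2) follow from the area formula for locally Lipschitz maps \cite[\S3.3]{E-G}, which says that for every Borel set $B\subset\cQ$
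\begin{equation*}
\int_B|\det D\Psi|\,dt=\int_{\R^4}\#\bigl(B\cap\Psi^{-1}(w)\bigr)\,dw . \qedhere
\end{equation*}
\end{proof}
We define $T'_k$, $\Psi'$ and regularity on the primed side in the same way. The same statements hold there.

\subsection{A continuous family of matches}
\begin{lem}\label{slice}
There are $x_2,x_3,x_4\in\R$, a set $E\subset T_1$, a point $p\in E$, signs $s_1,\dots,s_5$ and a continuous map $y:E\to\cQ$ such that:
\begin{enumerate}
\item $(z,x_2,x_3,x_4)\in U$ and $c_k(z,x_2,x_3,x_4)=s_k\,c'_k(y(z))$ for all $z\in E$ and $k\le5$;
\item $y(p)$ is regular;
\item the closure of $h_1(E)$ has density one at $h_1(p)$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma \ref{area}(1) there is a null Borel set $Z\subset\R^4$, invariant under sign changes of the coordinates, that contains the image under $\Psi'$ of all non-regular points. If $\Psi(x)\notin Z$, then every match for $x$ is regular.

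The measure $m_1\times m_2\times m_3\times m_4$ is at most $m$, is positive on $U$, and is carried by $T_1\times T_2\times T_3\times T_4$. So by Lemma \ref{area}(2) almost every $x\in U$, for this measure, has $\Psi(x)\notin Z$. By Fubini's theorem and Lemma \ref{allmatch} we find $x_2,x_3,x_4$ and a set $E_0\subset T_1$ of positive $m_1$-measure with the following property. For every $z\in E_0$ the point $(z,x_2,x_3,x_4)$ lies in $U$ and has a regular match $y(z)$.

To each $z\in E_0$ we attach five signs as in (1), and a compact box $V\subset\cQ$ with rational vertices that contains $y(z)$ but no other point of its fiber under $\Psi'$. Such a box exists by Lemma \ref{area}(3). There are only countably many choices, so the signs and the box are constant on some $E\subset E_0$ of positive outer $m_1$-measure.

If $z_n\to z$ in $E$, then every accumulation point of $y(z_n)$ lies in $V$ and in the fiber of $y(z)$, and so equals $y(z)$. Hence $y$ is continuous on $E$. Finally, the points of the closure of $h_1(E)$ at which this closure does not have density one form a null set. That set cannot contain $h_1(E)$, which gives $p$.
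\end{proof}

\subsection{Separating the endpoints}
We renumber the coordinates of $y$ as $y_1,\dots,y_4$ so that $y_j(p)\in T'_j$. From now on $z\to p$ in $E\setminus\{p\}$. For $k\le5$ and $j\le4$ put
\begin{equation*}
u_k=h_k(z)-h_k(p),\qquad v_{kj}=h'_k(y_j(z))-h'_k(y_j(p)).
\end{equation*}
All these numbers tend to zero. Subtract the equations of Lemma \ref{slice}(1) at $p$ from those at $z$, and apply the mean value theorem to $F$ on the convex set $\cQ$. Since no partial derivative of $F$ vanishes, we obtain \emph{non-zero} constants $\alpha_k$ and $\beta_{kj}$ with
\begin{equation}\label{system}
(\alpha_k+o(1))\,u_k=\sum_{j=1}^4(\beta_{kj}+o(1))\,v_{kj},\qquad k=1,\dots,5 .
\end{equation}
Let $\varepsilon=|u_1|$ and $\eta_j=|v_{jj}|$. By \eqref{scaling} and its primed version,
\begin{equation}\label{sizes}
|u_k|=\varepsilon^{\kappa_{1k}+o(1)}\quad(k\neq1),\qquad
|v_{kj}|=\eta_j^{\kappa'_{jk}+o(1)}\quad(k\neq j),
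\end{equation}
where both sides of the second relation vanish if $\eta_j=0$.
\begin{lem}\label{decouple}
We have $v_{11}/u_1\to\alpha_1/\beta_{11}$ and $v_{51}/u_5\to\alpha_5/\beta_{51}$.
\end{lem}
\begin{proof}
Let $\eta=\max_j\eta_j$. By \eqref{sizes}, the first four equations of \eqref{system} give $\eta_k\le O(\varepsilon)+o(\eta)$ for $k\le4$. Hence $\eta=O(\varepsilon)$. Using \eqref{sizes} again,
\begin{equation}\label{small}
|u_k|\le\varepsilon^{\kappa-o(1)}\quad(k\neq1),\qquad |v_{kj}|\le\varepsilon^{\kappa-o(1)}\quad(k\neq j).
\end{equation}
As $\kappa>1$, the first equation of \eqref{system} now reads $\alpha_1u_1-\beta_{11}v_{11}=o(\varepsilon)$. This is the first assertion.

By \eqref{small}, the equations with $k=2,3,4$ give $\eta_k\le\varepsilon^{\kappa-o(1)}$. Therefore
\begin{equation*}
|v_{52}|+|v_{53}|+|v_{54}|\le\varepsilon^{\kappa^2-o(1)} .
\end{equation*}
On the other hand $\eta_1$ is comparable to $\varepsilon$, by the first assertion. So \eqref{sizes} and our choice \eqref{label} give
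\begin{equation*}
\max(|u_5|,|v_{51}|)=\varepsilon^{\kappa+o(1)} .
\end{equation*}
Since $\kappa^2>\kappa$, the fifth equation reads $\alpha_5u_5-\beta_{51}v_{51}=o(\max(|u_5|,|v_{51}|))$. This forces $u_5$ and $v_{51}$ to be comparable, and it gives the second assertion.
\end{proof}
We can now finish the proof of Theorem \ref{five}. Let $\varphi=h_5h_1^{-1}$ and $\varphi'=h'_5(h'_1)^{-1}$. The point $h_1(p)$ is typical for $\varphi$. By Lemmas \ref{slice}(3) and \ref{decouple}, the hypotheses of Proposition \ref{blowup} hold at this point for the set $h_1(E\setminus\{p\})$, the map $\psi=h'_1\circ y_1\circ h_1^{-1}$ and $q=h'_1(y_1(p))$. Hence $\Hh/h_1\Gamma h_1^{-1}$ and $\Hh/h'_1\Gamma'(h'_1)^{-1}$ are commensurable. \qed

\section{Proof of the Main Theorem}
Let $X=\Hh/\Gamma$ and $Y=\Hh/\Gamma'$. We first put \S3 and \S4 together.
\begin{prop}\label{together}
Let $\sigma_1,\dots,\sigma_5$ be Fuchsian for both $\Gamma$ and $\Gamma'$, with distinct restrictions to $K(X)$. Suppose that the crossings of $\Gamma$ whose angle lies in $A(Y)$ are dense in a non-empty open subset of $\cQ$. Then $X$ and $Y$ are commensurable.
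\end{prop}
\begin{proof}
Let $h_k$ and $h'_k$ be the deformations of $\Gamma$ and $\Gamma'$ given by $\sigma_k$. The $h_k$ are pairwise inequivalent. If the angle of a crossing $x$ of $\Gamma$ lies in $A(Y)$, then $F(x)^2=F(y)^2$ for some crossing $y$ of $\Gamma'$. Applying each $\sigma_k$ and using \eqref{galois}, we see that $y$ is a match for $x$.

By Theorem \ref{five} there is a $k$ such that $\sigma_k(\Gamma)$ and $\sigma_k(\Gamma')$ have finite index subgroups that are conjugate in $\PSL_2(\C)$. Applying $\sigma_k^{-1}$, we see that the same is true of $\Gamma$ and $\Gamma'$. The conjugating element preserves the common limit set $\partial\Hh$, so it is a M\"obius map.
\end{proof}
Call a crossing a \emph{self-crossing} if its two axes project to the same closed geodesic.
\begin{lem}\label{dense}
The self-crossings of $\Gamma$ are dense in $\cQ$.
\end{lem}
\begin{proof}
Crossings are dense, so it is enough to approximate the crossing formed by the axes of two elements $\gamma,\delta\in\Gamma$. Their four fixed points are distinct. Hence for large $n$ the element $\gamma^n\delta^{2n}\gamma^n$ is hyperbolic, and its fixed points converge to those of $\gamma$. In the same way the fixed points of $\delta^n\gamma^{2n}\delta^n$ converge to those of $\delta$. These two elements are conjugate in $\Gamma$.
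\end{proof}
\begin{proof}[Proof of the Main Theorem]
A lattice and its subgroups of finite index have the same axes, so (1) implies (2). Clearly (2) implies (3). Assume (3). By Lemma \ref{dense} the crossings whose angle lies in $A(Y)$ are dense in the non-empty open set $\{x\in\cQ:\arccos F(x)\in I\}$. Lemma \ref{many} provides $\sigma_1,\dots,\sigma_5$, and Proposition \ref{together} gives (1).
\end{proof}
\begin{proof}[Proof of Theorem \ref{algebraic}$(i)$]
By Lemma \ref{transfer} the five automorphisms that are Fuchsian for $\Gamma$ are also Fuchsian for $\Gamma'$. So Proposition \ref{together} applies, with the open set $\cQ$.
\end{proof}
\begin{rems}
$(i)$ Surfaces with algebraic traces and five Fuchsian conjugates do exist. For $c>0$ the triple $(c+2/c,\,c+2/c,\,c^2+2)$ solves $x^2+y^2+z^2=xyz$, so it gives the traces of a once-punctured torus. It suffices to take $c$ totally positive of degree at least five.

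$(ii)$ The Main Theorem also holds for the set of distances between disjoint axes, in place of the set of angles. Indeed, for $x\in\cQ$ the distance $d$ between $x_1x_2$ and $x_3x_4$ satisfies $2\tanh^2(d/2)=1+F(x)$, and for disjoint axes \eqref{C} equals $\cosh^2d$. So a coincidence of distances again produces a match. Hence, if $X$ has a transcendental trace and all its distances in some open interval occur for $Y$, the two surfaces are commensurable.
\end{rems}

\section{Appendix}
\subsection{The scaling exponent}
\begin{proof}[Proof of Proposition \ref{exponent}]
Let $f$ be the equivariant bi-Lipschitz extension of $\varphi$ given by (D1). For a unit speed geodesic $c$ the function $d(f(c(0)),f(c(t)))$ is a subadditive cocycle over the geodesic flow of $\Hh/\Lambda$, and it is $O(t)$. This flow is ergodic. By Kingman's theorem the cocycle divided by $t$ converges almost everywhere to a constant $\kappa$. By Birkhoff's theorem almost every ray spends asymptotically more than half of its time in a fixed compact set. Rays with the same endpoint are asymptotic. So there is a compact set $\Omega\subset\Hh/\Lambda$ such that, for almost every $p\in\R$,
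\begin{equation}\label{kingman}
d\bigl(f(p+i),f(p+ie^{-t})\bigr)/t\to\kappa ,
\end{equation}
and the times $t$ at which $p+ie^{-t}$ projects into $\Omega$ have lower density at least $1/2$. This gives (2).

The point $p+i|u-p|$ is at bounded distance from all three sides of the ideal triangle with vertices $p,u,\infty$. By the Morse lemma its image under $f$ is at bounded distance from $\varphi(p)+i|\varphi(u)-\varphi(p)|$. Hence, uniformly for $p$ in a bounded set and $0<|u-p|\le1$,
\begin{equation}\label{morse}
-\log|\varphi(u)-\varphi(p)|=d\bigl(f(p+i),f(p+i|u-p|)\bigr)+O(1).
\end{equation}
With \eqref{kingman} this gives (1). It remains to show that $\kappa>1$.

For $p\in[0,1)$ let $D_n(p)$ be the dyadic interval of length $2^{-n}$ containing $p$. Put $S_n(p)=\log(2^n|\varphi(D_n(p))|)$ and $s_n=\int_0^1S_n$. By \eqref{morse}, $S_n/n$ is uniformly bounded and converges almost everywhere to $(1-\kappa)\log2$. So $s_n/n\to(1-\kappa)\log2$.

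For $g\in G$ and $N\ge1$ let
\begin{equation*}
e_N(g)=2^{-N}\sum_J\log\bigl(2^N|\varphi_g(J)|\bigr),
\end{equation*}
where $J$ runs over the dyadic intervals of length $2^{-N}$ in $[0,1]$. This is a continuous function on $\Lambda\backslash G$. By concavity of the logarithm $e_{N+1}\le e_N\le0$, and $e_N(g)=0$ only if $\varphi_g$ fixes the endpoints of all these $J$. By Lemma \ref{interval} the map $\varphi_g$ is not the identity on $[0,1]$. So for each $g$ some $e_N(g)$ is negative. Let $\Omega'\subset\Lambda\backslash G$ be the compact set of classes $g$ such that $g(i)$ projects to within distance $2$ of $\Omega$. By compactness there are $N$ and $\delta>0$ with $e_N\le-\delta$ on $\Omega'$.

Let $g_{n,p}$ be the increasing affine map that takes $[0,1)$ onto $D_n(p)$. The mean of $S_{n+N}-S_n$ over $D_n(p)$ is $e_N(g_{n,p})$, so
\begin{equation*}
s_{n+N}-s_n=\int_0^1e_N(g_{n,p})\,dp .
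\end{equation*}
For $n\log2\le t\le(n+1)\log2$ the point $p+ie^{-t}$ is within distance $2$ of $g_{n,p}(i)$. Hence, for almost every $p$, the indices $n$ with $g_{n,p}\in\Omega'$ have lower density at least $1/2$. Telescoping and Fatou's lemma give
\begin{equation*}
N(1-\kappa)\log2=\lim_{M\to\infty}\frac1M\sum_{n<M}(s_{n+N}-s_n)\le-\frac\delta2 .
\end{equation*}
Thus $\kappa>1$.
\end{proof}

\subsection{Arithmetic surfaces}
Let $X=\Hh/\Gamma$ be arithmetic and let $K=K(X)$. Let $B\subset M_2(\R)$ be the quaternion algebra over $K$ spanned by the squares of the elements of $\Gamma$. We use the following facts from \cite[Chapters 7 and 8]{M-R}. The field $K$ is totally real, and $B$ ramifies at all real places except the given one. The group $\Gamma$ is commensurable with the image of the norm one group of an order of $B$. The subfield $K\subset\R$ and the $K$-algebra $B$ determine the commensurability class of $X$. A quadratic extension of $K$ embeds in $B$ if and only if no place at which $B$ ramifies splits in it.
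\begin{lem}\label{arith}
Let $t\in K$ be totally positive. Then $t=\tan^2\theta$ for some $\theta\in A(X)$ if and only if $K(\sqrt{-t})$ embeds in $B$.
\end{lem}
\begin{proof}
If $\gamma\in\Gamma$ is hyperbolic, then the trace free part of $\gamma^2$ is an element $u\in B$ with $u^2>0$ and with the same fixed points as $\gamma$. Conversely, let $u\in B$ be trace free, with $u^2>0$ and $u^2$ not a square in $K$. Then the field $K(u)$ has exactly two real places. By Dirichlet's unit theorem each of its orders contains a unit of infinite order and of norm one over $K$. So the fixed points of $u$ are the endpoints of an axis of $\Gamma$. For two such elements $u,v$, the quantity \eqref{C} equals $b^2/(u^2v^2)$, where $b=(uv+vu)/2\in K$.

If the two axes cross at an angle $\theta\neq\pi/2$, then $w=(uv-vu)/(2b)$ satisfies $w^2=1-u^2v^2/b^2=-\tan^2\theta$. This proves one direction.

For the other, let $w\in B$ satisfy $w^2=-t$, and choose a non-zero trace free $u\in B$ that anticommutes with $w$. As $B\subset M_2(\R)$ and $w^2<0$, we have $u^2>0$. The element $v=u(1+w)$ is trace free, with $v^2=(1+t)u^2$ and $b=u^2$. So $b^2/(u^2v^2)=1/(1+t)$, which means that the corresponding geodesics cross at an angle with $\tan^2\theta=t$. It remains to arrange that neither $u^2$ nor $v^2$ is a square in $K$. Replacing $u$ by $u(1+nw)$ multiplies both by $1+tn^2$. By Hilbert's irreducibility theorem some $n\in K$ makes both products non-squares.
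\end{proof}
\begin{proof}[Proof of Theorem \ref{algebraic}$(ii)$]
By Lemma \ref{twist}, $K(X)=K(Y)=K$. The algebras $B$ and $B'$ of the two surfaces ramify at the same real places. Suppose that one of them, say $B$, ramifies at a finite place $\mathfrak p$ at which the other does not. By weak approximation there is a totally positive $t\in K$ such that $-t$ is a square at $\mathfrak p$ and is not a square at any finite place where $B'$ ramifies. Then $K(\sqrt{-t})$ embeds in $B'$ but not in $B$, contrary to Lemma \ref{arith}. So $B$ and $B'$ ramify at the same places and are isomorphic. Hence $X$ and $Y$ are commensurable.
\end{proof}

\end{document}
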